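\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title[Dilated series without lacunarity]
{Almost everywhere convergence of dilated series without lacunarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directional Hilbert transform is used to prove a maximal inequality for the sums $\sum a_kf(n_kx)$, valid for every increasing sequence of integers. When $f$ is a trigonometric polynomial, the maximal estimate exceeds the $L^2$ estimate by a factor at most logarithmic in the degree, and this is sharp. The resulting criterion extends the convergence theorem of Cuny and Fan \cite{CF} from lacunary to arbitrary sequences. In particular, Carleson's theorem holds for all H\"older functions and all functions of bounded variation along one sequence of density $1-\varepsilon$. Applications are also given to the primes, to Davenport series and to the full system $\{f(nx)\}$.
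\end{abstract}

\maketitle

\section{Introduction}

We start with the problem to be studied. Write $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$, and let $L^2_0$ be the space of functions of zero mean in $L^2(\T)$. For $f\in L^2_0$ and positive integers $n_1<n_2<\cdots$, consider the {\em dilated series}
\begin{equation}\label{DS}
\sum_{k=1}^\infty a_kf(n_kx).
\end{equation}
One calls $\{f(n_kx)\}$ a {\em convergence system} if \eqref{DS} converges almost everywhere (a.e.) for all $(a_k)\in\ell^2$. Which functions and which sequences have this property?

Gaposhkin \cite{Gap} deduced from Carleson's theorem that every sequence will do if the Fourier series of $f$ converges absolutely. This is false for ${\rm sgn}\sin 2\pi x$ (Nikishin \cite{Nik}) and for some $\frac12$-H\"older functions (Berkes \cite{Ber}). For rough functions, Cuny and Fan \cite[Theorem C]{CF} proved by martingale methods that $\{f(n_kx)\}$ is a convergence system if $(n_k)$ is Hadamard lacunary, i.e. $\inf n_{k+1}/n_k>1$, and
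\begin{equation}\label{CF}
\sum_{n\ge1}\frac{\omega_2(2^{-n},f)}{\sqrt n}<\infty,
\qquad \omega_2(\delta,f):=\sup_{0\le h\le\delta}\|f(\cdot+h)-f\|_2 .
\end{equation}
As a condition on $\omega_2$, \eqref{CF} is essentially optimal. Without lacunarity, the criteria of \cite{ABS,ABSW,BW,LR,Weber} for rough functions require $\sum w_k|a_k|^2<\infty$ with $w_k\to\infty$.

Our aim is to remove the lacunarity while keeping $(a_k)\in\ell^2$. The sequence $(n_k)$ being fixed, let $B(f)$ and $M(f)$ be the least constants in $[0,\infty]$ such that
\begin{equation}\label{BM}
\begin{split}
\Big\|\sum_ka_kf(n_k\cdot)\Big\|_2&\le B(f)\|a\|,\\
\Big\|\sup_N\Big|\sum_{k\le N}a_kf(n_k\cdot)\Big|\Big\|_2&\le M(f)\|a\|
\end{split}
\end{equation}
for all finitely supported $a=(a_k)$, where $\|a\|$ is the $\ell^2$ norm. The Bessel constant $B(f)$ governs norm convergence and can be estimated by Parseval's identity. If $M(f)<\infty$, then $\{f(n_kx)\}$ is a convergence system.

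For a non-zero trigonometric polynomial $f\in L_0^2$, let $J_0$ and $J$ be the least and the greatest $|j|$ with $\hat f(j)\ne0$, and put
$$
\kappa(f)=\min\Big(J,\ \sup_{t>0}\#\{k:\ t\le n_k\le tJ/J_0\}\Big).
$$
Our main inequality is the unweighted case of Theorem \ref{theo-max}.

\medskip
\noindent{\bf Theorem A.} {\it There is an absolute constant $C$ such that, for every increasing sequence $(n_k)$ and every trigonometric polynomial $f\in L^2_0$ of degree $J\ge1$,
$$
M(f)\le C\log(2\kappa(f))\,B(f)\le C\log(2J)\,B(f).
$$
The order $\log J$ is best possible.}
\medskip

The Rademacher--Menshov inequality loses the logarithm of the number of terms, and Carleson's theorem applied to each harmonic of $f$ loses $\sqrt J$. Theorem A loses only $\log J$, whatever the number of terms.

To state the convergence criterion, put
\begin{gather*}
\Delta_rf(x)=\sum_{2^r\le|j|<2^{r+1}}\hat f(j)e(jx),\\
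E_n(f)=\inf\{B(f-p):\ p\in L_0^2,\ \deg p\le2^n\}.
\end{gather*}

\noindent{\bf Theorem B.} {\it Let $f=\sum_rg_r$ in $L^2$, where the $g_r\in L_0^2$ are non-zero trigonometric polynomials such that
\begin{equation}\label{crit}
\sum_r\log(2\kappa(g_r))\,B(g_r)<\infty .
\end{equation}
Then $M(f)<\infty$ and $\{f(n_kx)\}$ is a convergence system. This applies to $f\in L^2_0$ in each of the following cases:
\begin{itemize}
\item[(i)] $(n_k)$ is Hadamard lacunary and $\sum_r\|\Delta_rf\|_2<\infty$, which holds under \eqref{CF};
\item[(ii)] $(n_k)$ is arbitrary and $\sum_{n\ge1}E_n(f)<\infty$;
\item[(iii)] the $n_k$ are pairwise coprime, for instance the primes, and
$$\sum_{n\ge2}\sqrt{n/\log n}\ \omega_2(2^{-n},f)<\infty .$$
\end{itemize}}
\medskip

Case (i) contains the theorem of Cuny and Fan. Taking monomials for the $g_r$ gives that of Gaposhkin. In these two situations $\kappa(g_r)$ stays bounded and only the classical part of our proof is needed. The new part allows sequences of linear growth. Let $\sigma_{-s}(n)=\sum_{d|n}d^{-s}$.

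\medskip
\noindent{\bf Theorem C.} {\it {\rm (i)} Let $f\in L_0^2$ satisfy $\omega_2(\delta,f)=O(\delta^\alpha)$ and let $0<s<2\alpha$. Then $\sum a_nf(nx)$ converges a.e. whenever $\sum|a_n|^2\sigma_{-s}(n)<\infty$.

{\rm (ii)} For every $\varepsilon>0$ there is an increasing sequence with $n_k\le(1+\varepsilon)k$ such that $\{f(n_kx)\}$ is a convergence system for every $f\in L^2_0$ satisfying $\omega_2(\delta,f)=O(\delta^\alpha)$ for some $\alpha>0$. No sequence of density one has this property.}
\medskip

This covers H\"older functions of any order, functions of bounded variation, and the Davenport functions $f_\lambda(x)=\sum_{j\ge1}j^{-\lambda}\sin2\pi jx$ with $\lambda>1/2$. For the latter we also have the following extension of the sufficiency part of \cite[Theorem D]{CF}.

\medskip
\noindent{\bf Theorem D.} {\it Let $f\in L^2_0$ satisfy $\hat f(j)=O(|j|^{-\lambda})$ and let $(n_k)$ be any increasing sequence. The series \eqref{DS} converges a.e. if, for some $\mu\in(1/2,\lambda)$,
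\begin{equation}\label{gcd}
\sum_{k,l}|a_ka_l|\frac{\gcd(n_k,n_l)^{2\mu}}{(n_kn_l)^\mu}<\infty .
\end{equation}}

For lacunary sequences, \eqref{gcd} reduces to $(a_k)\in\ell^2$. For $f=f_\lambda$ and $a_k\ge0$, condition \eqref{gcd} with $\mu=\lambda$ is already necessary for convergence in $L^2$.

Our last result concerns the full system $n_k=k$. For $f(x)=\sum_{j\ge1}b_je(jx)$ in $L^2$, put $D_f(s)=\sum_{j\ge1}b_jj^{-s}$. For $\gamma\in(0,1)\cup(1,2)$, we write $D_f\in C^\gamma$ if $D_f$ extends to a bounded analytic function on ${\rm Re}\,s>0$ and, uniformly on vertical lines, $D_f$ is $\gamma$-H\"older (when $\gamma<1$) or $D_f'$ is $(\gamma-1)$-H\"older (when $\gamma>1$).

\medskip
\noindent{\bf Theorem E.} {\it {\rm (i)} If $D_f\in C^\gamma$ for some $\gamma>1$, then $\{f(nx)\}$ is a convergence system.

{\rm (ii)} Let $0<\psi(n)\to\infty$. There is an $f$ with $D_f\in C^\gamma$ for all $\gamma<1$, $\omega_2(\delta,f)=O(\delta^{1/8})$ and $E_n(f)\le\psi(n)/n$ for all $n\ge1$, such that $\{f(nx)\}$ is a Riesz basis of the closed span of $\{e(nx)\}_{n\ge1}$, while $\sum a_nf(nx)$ diverges a.e. for some $(a_n)\in\ell^2$.}
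\medskip

Thus the condition in Theorem B(ii) is nearly optimal, and lacunarity in the theorem of Cuny and Fan cannot simply be replaced by norm convergence. We do not know whether $E_n(f)=O(1/n)$ suffices, nor whether $\mu=\lambda$ is allowed in Theorem D.

Here is the plan. Section \ref{SectAng} treats dilations lying in a short interval. The key observation is that their partial sums are traces of half-plane projections in two variables, to which a theorem of Lacey and Li \cite{LL} applies. In Section \ref{SectGen} we pass to general sequences and prove the inequality of Theorem A, then Theorem B. Section \ref{SectConv} contains the positive parts of Theorems C, D and E. All sharpness assertions are proved in Section \ref{SectDiv}.

\section{Analysis using half-plane projections}\label{SectAng}

\subsection{Three known inequalities}
For $g\in L^1(\T)$ let $\CC g(x)=\sup_I|\sum_{u\in I}\hat g(u)e(ux)|$, where $I$ runs over the finite intervals of $\Z$. The Carleson--Hunt theorem \cite{Car,Hunt} says that
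\begin{equation}\label{CH}
\|\CC g\|_p\le C_p\|g\|_p\qquad(1<p<\infty).
\end{equation}

For a unit vector $v\in\R^2$ let $H_vG(z)={\rm p.v.}\int_\R G(z-tv)\,dt/t$. Lacey and Li \cite[Theorem 1.1]{LL} proved that if $\chi$ is a Schwartz function with $\hat\chi$ supported in $\{1\le|\xi|\le2\}$, then $G\mapsto\sup_v|H_v(\chi*G)|$ is of weak type $(2,2)$. The multiplier of $H_v$ is $-i\pi\,{\rm sgn}(v\cdot\xi)$, so the Fourier projection onto $\{v\cdot\xi>0\}$ is $P_v=\frac12(I+\frac i\pi H_v)$. Fixing $\chi$ with $\hat\chi=1$ on $\{1.1\le|\xi|\le1.9\}$, we get
\begin{equation}\label{LL}
\big|\{\sup_v|P_vG|>\tau\}\big|\le C\tau^{-2}\|G\|_2^2\qquad(\tau>0)
\end{equation}
for every Schwartz function $G$ with $\hat G$ supported in this smaller annulus.

The third inequality is that of Rademacher and Menshov.

\begin{lem}\label{RM}
Let $h_1,\dots,h_L\in L^2$ and $\mu_1,\dots,\mu_L\ge0$ satisfy $\|\sum_{l\in I}h_l\|_2^2\le\sum_{l\in I}\mu_l$ for every interval $I$. Then
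$$
\Big\|\max_{N\le L}\Big|\sum_{l\le N}h_l\Big|\Big\|_2\le C\log(2L)\Big(\sum_l\mu_l\Big)^{1/2}.
$$
\end{lem}

\pf The set $\{1,\dots,N\}$ is a disjoint union of dyadic intervals, at most one of each length. For each length, bound the maximum over the dyadic intervals by the $\ell^2$ sum. \epf

\subsection{Angular partial sums on $\T^2$}
Let
$$F(x,y)=\sum_{u,j}\hat F(u,j)e(ux+jy)$$
be a trigonometric polynomial whose frequencies satisfy $j\ge1$. Define
$$
\Pi_tF(x,y)=\sum_{u\le tj}\hat F(u,j)e(ux+jy),\qquad\Pi^*F=\sup_{t\in\R}|\Pi_tF| .
$$
We first transfer \eqref{LL} to the torus, in the manner of de Leeuw.

\begin{lem}\label{weak}
Let $L\ge1$ and suppose that the spectrum of $F$ lies in $\Z\times[L,\sqrt2L)$. Then $|\{\Pi^*F>\tau\}|\le C\tau^{-2}\|F\|_2^2$ for all $\tau>0$, with an absolute constant $C$.
\end{lem}

\pf For a function $\Phi$ on $\T^2$, put $\widetilde\Phi(x,y)=\Phi(\beta x,6y/(5L))$ on $\R^2$. The frequencies of $\widetilde F$ are the points $(\beta u,6j/(5L))$. We fix $\beta>0$ so small that they all lie in $\{1.2\le|\xi|\le1.8\}$.

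There is a finite set $\Theta$ of irrational numbers such that every $\Pi_tF$ is obtained with some $t\in\Theta$. For $t\in\Theta$, the condition $u\le tj$ selects the frequencies of $\widetilde F$ lying in a half-plane $\{v_t\cdot\xi>0\}$, and no frequency lies on its boundary.

Fix a Schwartz function $\phi$ with $|\phi|\ge1$ on $[0,1]^2$ and $\hat\phi$ supported in the unit disc. Let $G_R(z)=\phi(z/R)\widetilde F(z)$. Then $\hat G_R$ is supported in the discs of radius $1/R$ around the frequencies of $\widetilde F$. For large $R$ these discs are disjoint, lie in $\{1.1\le|\xi|\le1.9\}$ and miss the boundary lines. Hence
$$
\|G_R\|_2=R\|\phi\|_2\|F\|_2,\qquad P_{v_t}G_R=\phi(\cdot/R)\,\widetilde{\Pi_tF}\quad(t\in\Theta).
$$
By \eqref{LL},
$$
R^{-2}\big|\{z\in[0,R]^2:\ \widetilde{\Pi^*F}(z)>\tau\}\big|\le C\tau^{-2}\|F\|_2^2 .
$$
By periodicity, the left side tends to $|\{\Pi^*F>\tau\}|$ as $R\to\infty$. \epf

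To reach the strong type we interpolate between three exponents, a device used by Str\"omberg \cite{Str} for directional maximal functions.

\begin{lem}\label{strong}
If the spectrum of $F$ lies in $\Z\times[1,J]$, then
$$\|\Pi^*F\|_2\le C\log(2J)\|F\|_2 .$$
\end{lem}

\pf Assume first that the spectrum lies in a rectangle $[-U,U]\times[L,\sqrt2L)$ with $L\ge1$. Let $\mathcal P$ be the Fourier projection onto this rectangle and put $TG=\Pi^*(\mathcal PG)$ for $G\in L^1(\T^2)$. The operator $T$ is sublinear. By Lemma \ref{weak} it is of weak type $(2,2)$ with an absolute constant. With $G_j(x)=\int G(x,y)e(-jy)\,dy$ we also have
$$
TG(x,y)\le\sum_{L\le j<\sqrt2L}\CC G_j(x).
$$
So \eqref{CH} gives $\|TG\|_p\le2LC_p\|G\|_p$ for $p=3/2$ and $p=3$.

Let $A=(2L)^3$. For $\tau>0$, split $F$ according to whether $|F|>A\tau$, $\tau/A<|F|\le A\tau$ or $|F|\le\tau/A$. The three estimates for $T$ bound $|\{TF>3\tau\}|$ by a constant times
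$$
\frac{A^{1/2}}{\tau^{3/2}}\int_{|F|>A\tau}|F|^{3/2}
+\frac1{\tau^2}\int_{\tau/A<|F|\le A\tau}|F|^2
+\frac A{\tau^3}\int_{|F|\le\tau/A}|F|^3 .
$$
Integrated against $\tau\,d\tau$, these terms give $2\|F\|_2^2$, $2(\log A)\|F\|_2^2$ and $\|F\|_2^2$. Therefore $\|\Pi^*F\|_2^2\le C\log(2L)\|F\|_2^2$.

In general, cut $F$ into $O(\log 2J)$ orthogonal pieces along the bands $2^{i/2}\le j<2^{(i+1)/2}$, and use the triangle and Cauchy--Schwarz inequalities. \epf

\subsection{Dilations in a short interval}

\begin{prop}\label{short}
Let $f$ have its spectrum in $[1,J]$ and let $Q\ge1$ be an integer. For all complex numbers $(c_m)_{0\le m\le Q/J}$,
$$
\Big\|\max_N\Big|\sum_{m\le N}c_mf((Q+m)\cdot)\Big|\Big\|_2\le C\log(2J)\,\|f\|_2\Big(\sum_m|c_m|^2\Big)^{1/2}.
$$
\end{prop}

\pf Put
$$
F(x,y)=\sum_mc_mf(y+mx)=\sum_{m,j}c_m\hat f(j)e(jmx+jy).
$$
The frequencies $(jm,j)$ are distinct, so $\|F\|_2^2=\|f\|_2^2\sum|c_m|^2$. Moreover
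$$
\Pi_NF(x,Qx)=\sum_{m\le N}c_mf((Q+m)x).
$$
Let $G=\Pi^*F$. By Lemma \ref{strong}, it is enough to prove that
\begin{equation}\label{trace}
\int_\T G(x,Qx)^2dx\le C\|G\|_{L^2(\T^2)}^2 .
\end{equation}

Each $\Pi_tF(\cdot,y)$ has degree at most $Q$, so it is reproduced by the de la Vall\'ee Poussin kernel of order $Q$. That kernel is bounded in modulus by a constant times $\rho(x)=Q(1+Q\,{\rm dist}(x,\Z))^{-2}$, and
$$
\int_\T\rho\le2,\qquad\frac1Q\sum_{l=0}^{Q-1}\rho\Big(z+\frac lQ\Big)\le4\quad(z\in\T).
$$
The Cauchy--Schwarz inequality gives $G(x,y)^2\le C\int G(z,y)^2\rho(x-z)\,dz$ for all $x,y$. Take $y=Qx$, integrate in $x$, and write $x=(y+l)/Q$ with $0\le y<1$. We obtain
$$
\int G(x,Qx)^2dx\le C\iint G(z,y)^2\,\frac1Q\sum_{l=0}^{Q-1}\rho\Big(\frac{y+l}Q-z\Big)\,dy\,dz ,
$$
and \eqref{trace} follows. \epf

\section{Analysis of general sequences}\label{SectGen}

\subsection{The maximal inequality}
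Weights will be useful in the applications. Let $w=(w_k)$ be positive numbers and $\|a\|_w^2=\sum w_k|a_k|^2$. Define $B_w$ and $M_w$ by \eqref{BM}, with $\|a\|_w$ in place of $\|a\|$.

\begin{theo}\label{theo-max}
For every increasing sequence $(n_k)$, every weight $w$ and every non-zero trigonometric polynomial $f\in L_0^2$,
$$M_w(f)\le C\log(2\kappa(f))\,B_w(f),$$
where $C$ is absolute.
\end{theo}

\pf Let $J_0,J$ be as in the definition of $\kappa(f)$, and put
$$R=J/J_0,\qquad \nu=\sup_{t>0}\#\{k:\ t\le n_k\le Rt\}.$$
Assume that $B=B_w(f)$ is finite. By orthogonality, the parts of $f$ with positive and with negative frequencies both have Bessel constant at most $B$. Using conjugation for the second part, we may suppose that the spectrum of $f$ lies in $[J_0,J]$ and that $B_w(f)\le B$. If $R=1$, then $f$ is a monomial and the result is \eqref{CH}. So let $R>1$.

Fix a finitely supported $a$. Put $Z_k=a_kf(n_k\cdot)$ and $\mu(I)=B^2\sum_{k\in I}w_k|a_k|^2$. For every set $I$ of indices,
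\begin{equation}\label{bessel}
\Big\|\sum_{k\in I}Z_k\Big\|_2^2\le\mu(I).
\end{equation}
Write $S_I^*=\max_N|\sum_{k\in I,\,k\le N}Z_k|$, and $S^*$ when $I$ consists of all indices.

Let $I_i=\{k:R^i\le n_k<R^{i+1}\}$ and $U_i=\sum_{k\in I_i}Z_k$ for $i\ge0$. The spectrum of $U_i$ lies in $[J_0R^i,J_0R^{i+2})$. For $i$ of a given parity, these intervals are disjoint and in increasing order. Hence
$$
S^*\le\CC\Big(\sum_{i\ {\rm even}}U_i\Big)+\CC\Big(\sum_{i\ {\rm odd}}U_i\Big)+\Big(\sum_i(S_{I_i}^*)^2\Big)^{1/2}.
$$
By \eqref{CH} and \eqref{bessel}, the first two terms have norm at most $CB\|a\|_w$. It remains to show that
\begin{equation}\label{block}
\|S_{I_i}^*\|_2\le C\log(2\min(\nu,J))\,\mu(I_i)^{1/2}.
\end{equation}
Since $\#I_i\le\nu$, the bound with $\log2\nu$ follows from Lemma \ref{RM}.

To get the bound with $\log2J$, cut $I_i$ into the sets
$$
I_{i,l}=\{k\in I_i:\ R^i(1+1/J)^l\le n_k<R^i(1+1/J)^{l+1}\},\qquad l\ge0 .
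$$
As $R\le J$, at most $1+2J\log J$ of them are non-empty. We have
$$
S_{I_i}^*\le\max_N\Big|\sum_{l\le N}\sum_{k\in I_{i,l}}Z_k\Big|+\Big(\sum_l(S_{I_{i,l}}^*)^2\Big)^{1/2}.
$$
By Lemma \ref{RM} and \eqref{bessel}, the first term has norm at most $C\log(2J)\mu(I_i)^{1/2}$. If $Q$ is the least $n_k$ with $k\in I_{i,l}$, then $0\le n_k-Q\le Q/J$ for all $k\in I_{i,l}$. Proposition \ref{short}, followed by \eqref{bessel} for singletons, gives
$$
\|S_{I_{i,l}}^*\|_2^2\le C\log^2(2J)\sum_{k\in I_{i,l}}\|Z_k\|_2^2\le C\log^2(2J)\,\mu(I_{i,l}).
$$
Summing over $l$ proves \eqref{block}. \epf

\begin{theo}\label{theo-conv}
Let $f=\sum_rg_r$ in $L^2$, where the $g_r\in L^2_0$ are trigonometric polynomials and, zero terms being omitted,
$$\sum_r\log(2\kappa(g_r))B_w(g_r)<\infty .$$
Then $M_w(f)<\infty$, and \eqref{DS} converges a.e. and in $L^2$ whenever $\|a\|_w<\infty$. In particular, this holds for $f\in L^2_0$ if
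\begin{equation}\label{dyadic}
\sum_{r\ge0}(r+1)B_w(\Delta_rf)<\infty .
\end{equation}
\end{theo}

\pf For a fixed finitely supported $a$, the $L^2$ norm of the maximal function is a continuous seminorm of $f\in L^2$. So $M_w(f)\le\sum_rM_w(g_r)$, which is finite by Theorem \ref{theo-max}. Let $\|a\|_w<\infty$ and let $S_N$ be the partial sums of \eqref{DS}. By monotone convergence,
$$
\Big\|\sup_{N',N''\ge N}|S_{N'}-S_{N''}|\Big\|_2\le2M_w(f)\Big(\sum_{k>N}w_k|a_k|^2\Big)^{1/2}\longrightarrow0 .
$$
The supremum decreases with $N$, so it also tends to $0$ a.e. \epf

\subsection{Proof of Theorem B}
The first assertion is Theorem \ref{theo-conv} with $w=1$. For the three cases we use two elementary facts. Averaging Parseval's identity for $f(\cdot+h)-f$ over $0\le h\le1/J$ gives
\begin{equation}\label{tail}
\sum_{|j|\ge J}|\hat f(j)|^2\le\omega_2(1/J,f)^2 .
\end{equation}
Next, for $g\in L_0^2$,
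\begin{equation}\label{parseval}
\Big\|\sum_ka_kg(n_k\cdot)\Big\|_2^2=\sum_{m\ne0}\Big|\sum_{jn_k=m}a_k\hat g(j)\Big|^2 .
\end{equation}
Thus $B(g)\le\sqrt d\,\|g\|_2$ if every $m$ has at most $d$ representations $m=jn_k$ with $\hat g(j)\ne0$.

(i) By lacunarity, $\nu=\sup_t\#\{k:t\le n_k\le2t\}$ is finite. For $g_r=\Delta_rf$ we have $\kappa(g_r)\le\nu$, and we can take $d=\nu$. This gives \eqref{crit}. By \eqref{tail},
$$
\sum_{2^l\le r<2^{l+1}}\|\Delta_rf\|_2\le2^{l/2}\omega_2(2^{-2^l},f),
$$
and under \eqref{CF} the right side is summable by Cauchy condensation.

(ii) Choose $p_r\in L^2_0$ of degree at most $2^{2^r}$ with $B(f-p_r)\le E_{2^r}(f)+4^{-r}$. Then $\|f-p_r\|_2\le B(f-p_r)\to0$. Take $g_0=p_0$ and $g_r=p_r-p_{r-1}$. Since $\log(2\kappa(g_r))\le C2^r$ and $\sum2^rE_{2^r}(f)<\infty$, \eqref{crit} holds.

(iii) Suppose that $j_1n_{k_1}=\dots=j_dn_{k_d}$ with distinct $k_i$ and $1\le|j_i|\le J$. Then $n_{k_2}\cdots n_{k_d}$ divides $j_1$, so $(d-1)!\le J$. Let $g_0$ be the part of $f$ with $|j|<4$, and for $r\ge1$ let $g_r$ be the part with $2^{2^r}\le|j|<2^{2^{r+1}}$. For $g_r$ we have $d\le C2^r/r$. By \eqref{tail},
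$$
\log(2\kappa(g_r))B(g_r)\le C2^r\sqrt{2^r/r}\ \omega_2(2^{-2^r},f).
$$
This is at most $C\sum_{2^{r-1}<n\le2^r}\sqrt{n/\log n}\ \omega_2(2^{-n},f)$, and \eqref{crit} follows. \epf

\section{Convergence of non-lacunary dilated series}\label{SectConv}

In this section the constants may depend on $f$ and on the exponents.

\subsection{Dense sequences}
Let us compare Theorem C(i) with earlier work. Suppose that $\hat f(j)=O(|j|^{-\lambda})$ with $1/2<\lambda<1$, so that $\alpha=\lambda-1/2$ is admissible. Under our condition on $(a_n)$, convergence in $L^2$ was proved by Weber \cite{Weber} and by Aistleitner, Berkes, Seip and Weber \cite[Theorem 3]{ABSW}. For a.e. convergence, Berkes and Weber \cite{BW} require $\sum|a_n|^2\sigma_{1-2\lambda}(n)\log^2n<\infty$. We remove the factor $\log^2n$ at the price of an arbitrarily small change in the exponent. The remaining weight has bounded averages, and this yields part (ii).

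\medskip
\noindent{\bf Proof of Theorem C, convergence part.}
(i) Take $n_k=k$, $w_k=\sigma_{-s}(k)$ and $g=\Delta_rf$. By the Cauchy--Schwarz inequality,
$$
\Big|\sum_{jk=m}a_k\hat g(j)\Big|^2\le\sigma_{-s}(|m|)\sum_{jk=m}|a_k|^2|j|^s|\hat g(j)|^2 .
$$
Fix $0<\eta<2\alpha-s$. By the divisor bound,
$$\sigma_{-s}(|j|k)\le\sigma_{-s}(|j|)\sigma_{-s}(k)\le C|j|^\eta w_k .$$
So \eqref{parseval} and \eqref{tail} give $B_w(\Delta_rf)^2\le C2^{r(s+\eta-2\alpha)}$, and \eqref{dyadic} holds.

(ii) Put $\varepsilon'=\varepsilon/(1+\varepsilon)$, and let $(n_k)$ enumerate the integers $n\ge1$ such that
$$
\sigma_{-1/i}(n)\le2^i\zeta(1+1/i)/\varepsilon'\qquad\hbox{for all }i\ge1 .
$$
We have $\sum_{n\le N}\sigma_{-s}(n)\le N\zeta(1+s)$. Hence the $i$-th condition excludes at most $2^{-i}\varepsilon'N$ integers up to $N$. Taking $N=n_k$, we get $k\ge(1-\varepsilon')n_k$, that is $n_k\le(1+\varepsilon)k$. Every $\sigma_{-1/i}$ is bounded along $(n_k)$, so (i) applies with $s=1/i<2\alpha$. \epf

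\subsection{Davenport series}\

\medskip
\noindent{\bf Proof of Theorem D.}
Deleting terms, we may assume that all $a_k\ne0$. Put
$$
G_{kl}=\frac{\gcd(n_k,n_l)^{2\mu}}{(n_kn_l)^\mu},\qquad w_k=\frac1{|a_k|}\sum_lG_{kl}|a_l| .
$$
Then $\|a\|_w^2$ is the finite sum \eqref{gcd}. Let $c$ be finitely supported. From $2|c_kc_l|\le|c_k|^2|a_l/a_k|+|c_l|^2|a_k/a_l|$ we get $\sum_{k,l}G_{kl}|c_kc_l|\le\|c\|_w^2$.

The Fourier coefficients of $\Delta_rf$ are bounded by $C2^{-r(\lambda-\mu)}|j|^{-\mu}$, and
$$
\sum_{j,j'\ge1:\ jn_k=j'n_l}(jj')^{-\mu}=\zeta(2\mu)G_{kl}.
$$
Expanding \eqref{parseval}, we obtain $B_w(\Delta_rf)\le C2^{-r(\lambda-\mu)}$. So \eqref{dyadic} holds. \epf

\subsection{The full system}
Let $n_k=k$ and let $f\in L^2_0$ have positive spectrum. By \eqref{parseval}, $B(f)$ is the norm of multiplication by $D_f$ on the Dirichlet series with square summable coefficients. The multiplier theorem of Hedenmalm, Lindqvist and Seip \cite{HLS} therefore gives
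\begin{equation}\label{HLS}
B(f)=\sup_{{\rm Re}\,s>0}|D_f(s)|
\end{equation}
whenever $D_f$ has a bounded analytic extension to this half-plane.

\medskip
\noindent{\bf Proof of Theorem E(i).}
Let $\phi$ be a Schwartz function on $\R$ such that $\Phi(\xi)=\int\phi(t)e^{-it\xi}dt$ equals $1$ near $0$ and vanishes for $|\xi|\ge\log2$. Then
$$
D_n(s):=\int D_f(s+it/n)\phi(t)\,dt=\sum_{j\le2^n}b_j\Phi\Big(\frac{\log j}n\Big)j^{-s}.
$$
This holds for ${\rm Re}\,s>1/2$ by absolute convergence, and for ${\rm Re}\,s>0$ by analyticity. Since $\int\phi=1$ and $\int t\phi(t)\,dt=0$,
$$
D_n(s)-D_f(s)=\int\Big(D_f(s+it/n)-D_f(s)-\frac{it}nD_f'(s)\Big)\phi(t)\,dt ,
$$
which is $O(n^{-\gamma})$ uniformly in $s$. By \eqref{HLS}, $E_n(f)=O(n^{-\gamma})$, and Theorem B(ii) applies. \epf

\noindent{\bf Remark.} By the theorem of Bohnenblust and Hille \cite{BH}, there are Dirichlet series bounded on ${\rm Re}\,s>-1/4$ with $\sum|b_j|=\infty$. Theorem E(i) applies to them by Cauchy's estimates, whereas Gaposhkin's theorem does not.

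\section{Divergence of dilated series}\label{SectDiv}

\subsection{A necessary condition}
The next lemma rests on a Rokhlin-type tower for the maps $x\mapsto nx$.

\begin{lem}\label{tower}
Let $f\in L^2_0$, let $Y\ge1$ be an integer, and suppose that $\Sigma:=|\sum_{j=1}^Y\hat f(j)|>0$. There are a finitely supported sequence $(a_n)$ and a set $\Omega\subset\T$ of positive measure such that
$$
\sum_n|a_n|^2\le4|\Omega|,\qquad\max_N\Big|\sum_{n\ge N}a_nf(nx)\Big|\ge\Sigma/2\quad(x\in\Omega).
$$
\end{lem}

\pf We may assume $\Sigma=2$. Let $\A$ be the set of divisors of $(Y!)^h$, and let $\A'$ consist of the multiples of $Y!$ in $\A$. Fix $h$ so large that $\#\A'\ge\#\A/2$. Put $\eta=(36\,\#\A)^{-1/2}$. Choose $J\ge Y$ such that $p(x)=\sum_{|j|\le J}\hat f(j)e(jx)$ satisfies $\|f-p\|_2<\eta$.

If $\theta$ is irrational, the finite sets $\{x\in\T:nx=\theta\}$, $n\in\Z\setminus\{0\}$, are pairwise disjoint. Indeed, $nx=n'x=\theta$ implies $(n-n')\theta=0$ in $\T$. So there is a small arc $\Gamma$ around $\theta$ such that the sets
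$$\Gamma_n=\{x:\ nx\in\Gamma\},\qquad1\le|n|\le J\max\A,$$
are pairwise disjoint. Each has measure $|\Gamma|$. Take a Fej\'er mean $\varphi(x)=\sum_{|m|\le W}c_me(mx)$ of ${\bf 1}_\Gamma$ such that
$$
\|\varphi-{\bf 1}_\Gamma\|_2\sum_{|j|\le J}|\hat f(j)|\le\eta|\Gamma|^{1/2}.
$$
Note that $\sum|c_m|^2\le|\Gamma|$. For an integer $K>W$ put
$$
u(x)=\sum_mc_mf((K+m)x),\qquad v(x)=\sum_{|j|\le J}\hat f(j){\bf 1}_\Gamma(jx)e(jKx).
$$
The function $\sum_mc_mp((K+m)x)=\sum_{|j|\le J}\hat f(j)\varphi(jx)e(jKx)$ is within $\eta|\Gamma|^{1/2}$ of $v$ in $L^2$. Let $g=f-p$. For $m\ne m'$ we have $\gcd(K+m,K+m')\le2W$, hence
$$
|\langle g((K+m)\cdot),g((K+m')\cdot)\rangle|\le\sum_{|j|\ge(K-W)/(2W)}|\hat g(j)|^2 ,
$$
which tends to $0$ as $K\to\infty$. So for large $K$ we have $\|u-v\|_2\le3\eta|\Gamma|^{1/2}$, and also $k(K+W)<k'(K-W)$ for all $k<k'$ in $\A$.

Set $a_{k(K+m)}=c_m$ for $k\in\A$ and $|m|\le W$, and $a_n=0$ otherwise. Then $\sum|a_n|^2\le\#\A\,|\Gamma|$, and every sum $\sum_{k\in\A,\,k\ge t}u(kx)$ is a tail of $\sum a_nf(nx)$.

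Let $n\in\A'$ and $x\in\Gamma_n$. By disjointness, only the terms with $jk=n$ survive in the sum below. Also $n/j\in\A$ for every $1\le j\le Y$. Thus
$$
\Big|\sum_{k\in\A,\ k\ge n/Y}v(kx)\Big|=\Big|e(nKx)\sum_{j=1}^Y\hat f(j)\Big|=2 .
$$
By Chebyshev's inequality, $\sum_{k\in\A}|u-v|(kx)$ exceeds $1$ on a set of measure at most $9\eta^2(\#\A)^2|\Gamma|=\#\A\,|\Gamma|/4$. Removing this set from $\bigcup_{n\in\A'}\Gamma_n$ leaves a set $\Omega$ with $|\Omega|\ge\#\A\,|\Gamma|/4$, as required. \epf

These examples can be glued together, as in the proof of Stein's maximal principle \cite{Stein}.

\begin{prop}\label{diverge}
Let $f\in L_0^2$ satisfy $\sup_Y|\sum_{j=1}^Y\hat f(j)|=\infty$, and let $\Lambda$ be a set of positive integers of density one. Then $\sum a_nf(nx)$ diverges a.e. for some $(a_n)\in\ell^2$ supported in $\Lambda$.
\end{prop}

\pf By Lemma \ref{tower} and scaling, for every $i\ge1$ there is a pair $(a,\Omega)$ with $0<\|a\|^2\le2^{-i}|\Omega|$ such that, at each point of $\Omega$, some tail of $\sum a_nf(nx)$ has modulus at least $1$. Repeat this pair $\lceil1/|\Omega|\rceil$ times. We get a list $(a^{(l)},\Omega_l)_{l\ge1}$ with $\sum\|a^{(l)}\|^2<\infty$ and $\sum|\Omega_l|=\infty$.

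Choose positive integers $q_l$ inductively so that $q_l\,{\rm supp}\,a^{(l)}$ lies in $\Lambda$ and to the right of the preceding such sets, and so that $\Omega_l'=\{x:q_lx\in\Omega_l\}$ satisfies
$$
|\Omega_l'\cap\Omega_{l'}'|\le|\Omega_l||\Omega_{l'}|+2^{-l-l'}\qquad(l'<l).
$$
The inclusion in $\Lambda$ holds for a set of $q_l$ of density one. The other conditions hold for all large $q_l$, because ${\bf 1}_{\Omega_l}(q\,\cdot)$ tends weakly to $|\Omega_l|$ as $q\to\infty$.

The function $\sum_{l\le L}{\bf 1}_{\Omega_l'}$ has mean $m_L\to\infty$ and variance at most $m_L+1$. By Chebyshev's inequality, almost every $x$ lies in infinitely many $\Omega_l'$. Put $a_{q_ln}=a_n^{(l)}$ for $n\in{\rm supp}\,a^{(l)}$, the other coefficients being zero. The Cauchy criterion fails at every such $x$. \epf

For $1/2<\lambda\le1$, the function $f_\lambda$ satisfies this hypothesis and $\omega_2(\delta,f_\lambda)=O(\delta^{\lambda-1/2})$. This proves the last assertion of Theorem C.

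\subsection{Sharpness of the logarithm}
From now on $n_k=k$. We need bounded Dirichlet polynomials with logarithmically large partial sums. Their existence was recently proved by Chen and Fu \cite{ChF}, by means of the Hilbert matrix. We give an explicit family based on the same matrix, since we also need its $L^2$ norms. For $P\ge2$ put
$$
h_P(x)=\frac1P\sum_{\substack{1\le m,m'\le P\\ m\ne m'}}\frac{e\big((P^2+m)(P^2-m')x\big)}{m-m'},
\qquad\ell_P=\sum_{d=2}^P\frac1d .
$$

\begin{lem}\label{hilbert}
The spectrum of $h_P$ lies in $[P^4/2,2P^4]$, and
$$
B(h_P)\le\pi,\quad\|h_P\|_2\le\frac2{\sqrt P},\quad\sum_j\hat h_P(j)=0,\quad\sum_{j\le P^4}\hat h_P(j)=-\ell_P .
$$
\end{lem}

\pf The frequency attached to $(m,m')$ is $P^4+P^2(m-m')-mm'$, where $0<mm'<P^2$. It lies in the stated range, and it is at most $P^4$ exactly when $m<m'$. It determines $m-m'$ and $mm'$, hence $(m,m')$. The last three assertions follow, since $P^{-1}\sum_{d<P}(P-d)/d=\ell_P$. Hilbert's inequality
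$$
\Big|\sum_{m\ne m'}\frac{z_mz'_{m'}}{m-m'}\Big|\le\pi\|z\|\|z'\|,
$$
with $z_m=(P^2+m)^{-s}$ and $z'_{m'}=(P^2-m')^{-s}$, gives $|D_{h_P}(s)|\le\pi$ for ${\rm Re}\,s>0$. Now use \eqref{HLS}. \epf

A tail is a difference of two partial sums, so Lemma \ref{tower} gives $M(h_P)\ge\ell_P/8$. As $B(h_P)\le\pi$ and $\deg h_P\le2P^4$, the order $\log J$ in Theorem A cannot be reduced.

\medskip
\noindent{\bf Proof of Theorem E(ii).}
Since $\psi$ is positive and tends to infinity, $N\min_{n\le N}\psi(n)/n\to\infty$. We can therefore choose integers $P_i$, $i\ge1$, with $P_{i+1}\ge2P_i$ and $\ell_{P_i}\ge2^i$, such that $t_i=i/\ell_{P_i}$ satisfies
$$
\pi t_i\le2^{-i-1}\min(1,\psi(n)/n)\qquad\hbox{for }1\le n\le\log_2(2P_i^4).
$$
Put $f(x)=e(x)+\sum_it_ih_{P_i}(x)$. The terms have disjoint spectra, in increasing order.

By Lemma \ref{hilbert}, $B(\sum_it_ih_{P_i})\le1/2$. So the map $e(nx)\mapsto f(nx)$ is within $1/2$ of the identity in operator norm, and $\{f(nx)\}$ is a Riesz basis. Moreover
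$$
E_n(f)\le\sum_{i:\ 2P_i^4>2^n}\pi t_i\le\psi(n)/n .
$$
We have $\omega_2(\delta,h_P)\le C\min(1,\delta P^4)P^{-1/2}\le C\delta^{1/8}$, hence $\omega_2(\delta,f)=O(\delta^{1/8})$. For $0<\gamma<1$, Bernstein's inequality on vertical lines gives
$$
|D_{h_P}(s+iy)-D_{h_P}(s)|\le C\min(1,|y|\ell_P)\le C(|y|\ell_P)^\gamma .
$$
Since $\sum_ii\,\ell_{P_i}^{\gamma-1}<\infty$, we get $D_f\in C^\gamma$. Finally $\sum_{1\le j\le P_i^4}\hat f(j)=1-i$ for every $i$, and Proposition \ref{diverge} provides the divergent series. \epf

\end{document}
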